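# Affine Hecke algebras and a Littlewood–Richardson rule for $K_T(G/B)$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper gives a positive rule for multiplying any two Schubert classes in the equivariant $K$-theory of a Kac–Moody flag variety whose Weyl group is right-angled. The proofs are computations in the affine nil-Hecke algebra. Let $G\supseteq B\supseteq T$ be the Kac–Moody group of a generalized Cartan matrix $A=(a_{ij})$, not necessarily symmetrizable, with its Borel subgroup and torus. The classes $[\mathcal O^w]$ of the opposite Schubert varieties, indexed by the Weyl group $W$, multiply as
$$[\mathcal O^u][\mathcal O^v]=\sum_{w\in W}c_{uv}^w\,[\mathcal O^w],\tag{0.1}$$
with coefficients in the representation ring $R$ of $T$. Griffeth and Ram [GR] posed the problem of understanding these coefficients. They solved it when one factor is a divisor, and in finite rank two, and conjectured that
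$$C_{uv}^w:=(-1)^{\ell(u)+\ell(v)-\ell(w)}c_{uv}^w\ \in\ \mathbb Z_{\ge0}[\,e^\beta-1,\ e^\beta\mid\beta\text{ a positive root}\,].\tag{0.2}$$

The conjecture was proved by Anderson, Griffeth and Miller [AGM] in finite type and by Baldwin and Kumar [BK] for symmetrizable $A$. Both proofs use vanishing theorems, and neither says what the coefficients count. Positive rules are known for multiplication by a divisor [PR, GR, LP, LS], and for special spaces such as Grassmannians [PY] and two-step flag varieties [KZ]. For $GL_n/B$ the problem is open even in ordinary cohomology; see [Y] for recent progress. The formulas that cover all of (0.1), such as those of [KK] and [GK], involve cancellation. The closest result to ours is due to Berenstein and Richmond [BR], who give a positive formula in equivariant cohomology when $a_{ij}a_{ji}\ge4$ for all $i\ne j$.

The group $W$ is *right-angled* when any two simple reflections either commute or generate an infinite group, that is, when
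$$a_{ij}a_{ji}\notin\{1,2,3\}\qquad\text{for all }i\neq j.\tag{0.3}$$
Any graph can occur as the Dynkin graph of such a matrix. Under (0.3), Theorem 4.1 writes every $C_{uv}^w$ as a sum, over explicit combinatorial objects, of products of the factors in (0.2). To our knowledge this is the first positive rule for the whole ring $K_T(G/B)$ for a family of indecomposable Cartan matrices of unbounded rank. It also proves (0.2) for the non-symmetrizable matrices satisfying (0.3), which [BK] does not cover.

The rule does not solve the problem in finite type, where (0.3) allows only products of $A_1$. Theorem 4.1 is valid for every $A$, but without (0.3) some of its terms are negative.

Section 2 defines the ring. The main step is in Section 3, where we prove a Pieri–Chevalley formula for the line bundle of a simple root. This weight is neither dominant nor antidominant in general, so the known positive formulas do not apply. Our paths are modelled on those of Littelmann [Li], and we order wall crossings by the lexicographic device of Lenart and Postnikov [LP, LS]. The new feature is that a path can bounce, which absorbs the negative terms coming from the root itself. Section 4 deduces the product rule. In Section 5 we pass to cohomology, where the rule becomes a form of Knutson's recurrence [Kn], and we show that under (0.3) computing the coefficients in $K(G/B)$ is #P-complete. Section 6 gives examples in rank two.

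## 1. Preliminaries

We use the following data.

| | |
|---|---|
| $P$ | the weight lattice, with $\mathfrak h^*=P\otimes\mathbb R$ |
| $\alpha_1,\dots,\alpha_n\in P$ | the simple roots, linearly independent |
| $\alpha_1^\vee,\dots,\alpha_n^\vee$ | the simple coroots, with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$ |
| $\omega_1,\dots,\omega_n\in P$ | fundamental weights, with $\langle\omega_j,\alpha_i^\vee\rangle=\delta_{ij}$ |
| $s_i,\ \ell,\ \le$ | the simple reflections, length and Bruhat order of $W$ |
| $\beta^\vee,\ s_\beta$ | the coroot and reflection of a real root $\beta$ |
| $\operatorname{Inv}(w)$ | the set of positive real roots $\beta$ with $w\beta<0$ |
| $R$ | the group ring $\mathbb Z\text{-span}\{e^\lambda\mid\lambda\in P\}$ |

Standard facts about $W$ and its real roots are in [Ka, Chapters 3 and 5] and [BB]. In particular, distinct positive real coroots are not proportional. To any word $\mathbf i=(i_1,\dots,i_p)$ attach the roots
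$$\beta_k=s_{i_p}\cdots s_{i_{k+1}}\alpha_{i_k},\qquad1\le k\le p.\tag{1.1}$$
If $\mathbf i$ is a reduced word for $w$, these are the distinct elements of $\operatorname{Inv}(w)$, and deleting $i_k$ gives a word for $ws_{\beta_k}$.

The next lemma is the only source of positivity that uses (0.3).

**Lemma 1.2.** *Assume (0.3). If $ys_i>y$ and $\beta\in\operatorname{Inv}(y)$, then $\langle\alpha_i,\beta^\vee\rangle\le0$.*

*Proof.* By (1.1) it suffices to show that
$$\ell(s_jvs_i)=\ell(v)+2\quad\text{implies}\quad\langle v\alpha_i,\alpha_j^\vee\rangle\le0 .$$
We use induction on $\ell(v)$. If $v=1$ then $j\ne i$ and the claim is clear. Otherwise choose $l$ with $s_lv<v$, so that $l\neq j$. Write $v=dg$, where $d\in\langle s_j,s_l\rangle$ and $g$ is the shortest element of $\langle s_j,s_l\rangle v$. Then $d\ne1$, $s_jd>d$ and $gs_i>g$. Put $\mu=g\alpha_i$.

Suppose that $\mu\notin\{\alpha_j,\alpha_l\}$. Then $g^{-1}\alpha_j$ and $g^{-1}\alpha_l$ are positive roots different from $\alpha_i$, so $s_jgs_i$ and $s_lgs_i$ both have length $\ell(g)+2$. By induction $\mu$ pairs nonpositively with $\alpha_j^\vee$ and $\alpha_l^\vee$. Since $d^{-1}\alpha_j^\vee$ is a nonnegative combination of these two coroots, $\langle v\alpha_i,\alpha_j^\vee\rangle=\langle\mu,d^{-1}\alpha_j^\vee\rangle\le0$.

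Suppose instead that $\mu=\alpha_{l_0}$ with $l_0\in\{j,l\}$. Then $gs_i=s_{l_0}g$, so $\ell(s_jds_{l_0})=\ell(d)+2\ge3$. Hence $s_j$ and $s_l$ do not commute, and $a_{jl}a_{lj}=4\cosh^2\theta$ for some real $\theta$. Let $(l_q,\dots,l_1,l_0)$ be the alternating reduced word of $s_jds_{l_0}$, with $l_q=j$. Put
$$c_0=2,\qquad c_k=-\langle s_{l_{k-1}}\cdots s_{l_1}\alpha_{l_0},\alpha_{l_k}^\vee\rangle\quad(k\ge1),\qquad\kappa_k=-\langle\alpha_{l_k},\alpha_{l_{k+1}}^\vee\rangle .$$
Then $c_1=\kappa_0$ and $c_{k+1}=\kappa_kc_k-c_{k-1}$, where $\kappa_k$ depends only on the parity of $k$ and $\kappa_0\kappa_1=4\cosh^2\theta$. So $c_k=2\cosh k\theta$ for even $k$, and $c_k=2\sqrt{\kappa_0/\kappa_1}\cosh k\theta$ for odd $k$. Thus $\langle v\alpha_i,\alpha_j^\vee\rangle=-c_q<0$. ∎

## 2. The ring $K_T(G/B)$

We use the model of Kostant and Kumar [KK], with the sign conventions of [GR]. Let $F$ be the ring of functions from $W$ to the fraction field of $R$. Define operators on $F$ by
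$$(X^\lambda f)(w)=e^{w\lambda}f(w),\qquad(s_if)(w)=f(ws_i),\qquad\varepsilon_i=(1-X^{\alpha_i})^{-1}(1-s_i).\tag{2.1}$$
The $X^\lambda$ and the $T_i=1-\varepsilon_i$ satisfy the relations of the affine nil-Hecke algebra. The $\varepsilon_i$ are idempotent and satisfy the braid relations [KK; GR, Section 1]. So there are well-defined operators $\varepsilon_w=\varepsilon_{i_1}\cdots\varepsilon_{i_p}$ and $T_w=T_{i_1}\cdots T_{i_p}$, for any reduced word of $w$.

The value $(\varepsilon_wf)(1)$ is a linear combination of the $f(z)$ with $z\le w$, and the coefficient of $f(w)$ is nonzero. Hence there are unique functions $\psi^v$ with
$$(\varepsilon_w\psi^v)(1)=\delta_{vw}.\tag{2.2}$$
Every $f\in F$ equals the pointwise finite sum $\sum_w(\varepsilon_wf)(1)\,\psi^w$. The ring $K_T(G/B)$ consists of the $f$ whose coefficients all lie in $R$, and $[\mathcal O^v]=(-1)^{\ell(v)}\psi^v$. Therefore
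$$C_{uv}^w=\bigl(\varepsilon_w(\psi^u\psi^v)\bigr)(1).\tag{2.3}$$

Geometrically, $(T_wf)(1)$ is the Euler characteristic of $f$ on the Schubert variety $X_w$. Since $T_w=\sum_{z\le w}(-1)^{\ell(z)}\varepsilon_z$, its value on $[\mathcal O^v]$ is $1$ if $v\le w$ and $0$ otherwise. This characterizes the structure sheaf of the opposite Schubert variety (see [BK] for symmetrizable $A$). In finite type, translation by the longest element turns (0.2) into Conjecture 5.1 of [GR].

For $v\in W$ put
$$D_i(v)=\begin{cases}\{v,vs_i\},&\text{if }vs_i<v,\\ \emptyset,&\text{if }vs_i>v.\end{cases}$$

**Lemma 2.4.** *For $f,g\in F$ and $v\in W$:*

(a) $\varepsilon_i(fg)=(\varepsilon_if)g+f(\varepsilon_ig)+(X^{\alpha_i}-1)(\varepsilon_if)(\varepsilon_ig)$.

(b) *The function $\phi=(\varepsilon_if)(\varepsilon_ig)$ satisfies $s_i\phi=X^{2\alpha_i}\phi$.*

(c) $\varepsilon_i\psi^v=\sum_{v'\in D_i(v)}\psi^{v'}$.

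*Proof.* For (a), substitute $s_i=1+(X^{\alpha_i}-1)\varepsilon_i$ into $s_i(fg)=(s_if)(s_ig)$. Part (b) follows from $s_i\varepsilon_i=X^{\alpha_i}\varepsilon_i$, which is immediate from (2.1). For (c), the product $\varepsilon_w\varepsilon_i$ is $\varepsilon_z$, where $z$ is the longer of $w$ and $ws_i$. So $(\varepsilon_w\varepsilon_i\psi^v)(1)$ is $1$ if $w\in D_i(v)$ and $0$ otherwise. ∎

## 3. Pieri–Chevalley formulas

Lemma 2.4 reduces the product problem to moving $X^{\alpha_i}$ past $\varepsilon_y$. We need to do this only on functions $\phi$ with $s_i\phi=X^{2\alpha_i}\phi$. Throughout this section $A$ is arbitrary.

### *Shifted operators*

For $h\in\mathbb Z$ let
$$\varepsilon_i^{(h)}=(1-X^{\alpha_i})^{-1}(X^{-h\alpha_i}-s_i),\tag{3.1}$$
so that $\varepsilon_i^{(0)}=\varepsilon_i$. Direct computation gives
$$\varepsilon_i^{(h)}-\varepsilon_i^{(h-1)}=X^{-h\alpha_i},\qquad\varepsilon_i^{(h)}X^\mu=X^{s_i\mu}\varepsilon_i^{(h-\langle\mu,\alpha_i^\vee\rangle)},\qquad\varepsilon_i^{(-h-1)}\varepsilon_i^{(h)}=0.\tag{3.2}$$
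The last identity holds because $s_i\varepsilon_i^{(h)}=X^{(h+1)\alpha_i}\varepsilon_i^{(h)}$.

A point $x\in\mathfrak h^*$ is *regular* for a word $\mathbf i$ if none of the numbers $\langle x,\beta_k^\vee\rangle$ is an integer, with $\beta_k$ as in (1.1). In that case put
$$\varepsilon_{\mathbf i}(x)=\varepsilon_{i_1}^{(h_1)}\cdots\varepsilon_{i_p}^{(h_p)},\qquad h_k=\lfloor\langle x,\beta_k^\vee\rangle\rfloor.\tag{3.3}$$
If the word $\mathbf b$ has product $b\in W$, then $\varepsilon_{\mathbf{ab}}(x)=\varepsilon_{\mathbf a}(bx)\,\varepsilon_{\mathbf b}(x)$.

**Lemma 3.4.** *Let $\mathbf i$ be a word with product $w$.*

(a) *If $x$ is regular and $\mu\in P$, then $\varepsilon_{\mathbf i}(x)X^\mu=X^{w\mu}\varepsilon_{\mathbf i}(x-\mu)$.*

(b) *Suppose that $\langle x,\beta_k^\vee\rangle=h$ is an integer for exactly one index $k$. Let $x^\pm$ be points close to $x$ with $\langle x^-,\beta_k^\vee\rangle<h<\langle x^+,\beta_k^\vee\rangle$, and let $\mathbf j$ be $\mathbf i$ with $i_k$ deleted. Then $x$ is regular for $\mathbf j$, and*
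$$\varepsilon_{\mathbf i}(x^+)-\varepsilon_{\mathbf i}(x^-)=X^{h\,w\beta_k}\,\varepsilon_{\mathbf j}(x).$$

(c) *Let $x$ be regular. If $\mathbf i$ is not reduced then $\varepsilon_{\mathbf i}(x)=0$. If $\mathbf i$ is reduced then $\varepsilon_{\mathbf i}(x)$ depends only on $w$ and $x$.*

*Proof.* (a) Apply the second identity of (3.2) one letter at a time.

(b) Write $\mathbf i=(\mathbf a,i_k,\mathbf b)$, let $a$ and $b$ be the products of $\mathbf a$ and $\mathbf b$, and put $\alpha=\alpha_{i_k}$. Then $s_{i_k}bx=bx-h\alpha$. This point is regular for $\mathbf a$, hence so is $bx$, and so $x$ is regular for $\mathbf j$. Only the $k$th factor of (3.3) differs at $x^+$ and $x^-$. By (3.2) and (a), the difference is
$$\varepsilon_{\mathbf a}(bx-h\alpha)\,X^{-h\alpha}\,\varepsilon_{\mathbf b}(x)=X^{-h\,a\alpha}\,\varepsilon_{\mathbf a}(bx)\,\varepsilon_{\mathbf b}(x).$$
Finally, $w\beta_k=-a\alpha$.

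(c) We prove both statements by induction on the length of $\mathbf i$. Suppose that $\mathbf i$ is not reduced, and let $(i_1,\dots,i_q)$ be its shortest nonreduced initial segment. The product of $(i_1,\dots,i_{q-1})$ has a reduced word ending in $i_q$, and by induction we may substitute that word. The resulting operator has two adjacent factors $\varepsilon_{i_q}^{(-h-1)}\varepsilon_{i_q}^{(h)}$, so it is zero.

Now take two reduced words for $w$. Their operators are constant on the chambers of the locally finite arrangement $\langle x,\beta^\vee\rangle\in\mathbb Z$, $\beta\in\operatorname{Inv}(w)$. By (b) and induction, they have the same jump across each wall. On the chamber where all $h_k=0$, both equal $\varepsilon_w$. So they agree on every chamber. ∎

We write $\varepsilon_w(x)$ for the operator of a reduced word, and we call $x$ regular for $w$ when it is regular for such a word.

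### *The path model*

Fix $i$. For a small $\delta>0$ consider the line
$$x(t)=-t\alpha_i+\sum_{j\ne i}\delta^j\omega_j.\tag{3.5}$$
If $\gamma\ne\alpha_i$ is a positive real root with $\gamma^\vee=\sum_jc_j\alpha_j^\vee$, then $\langle x(t),\gamma^\vee\rangle=t\,m(\gamma)+d(\gamma)$, where
$$m(\gamma)=-\langle\alpha_i,\gamma^\vee\rangle,\qquad d(\gamma)=\sum_{j\ne i}c_j\delta^j>0.$$
A *crossing* is a pair $(\gamma,h)$ with $h\in\mathbb Z$ and either $0<h\le m(\gamma)$ or $m(\gamma)<h\le0$. Its *time* is
$$t(\gamma,h)=\frac{h-d(\gamma)}{m(\gamma)}.$$

Times are polynomials in $\delta$, and we compare them as $\delta\to0^+$. Any one computation involves finitely many roots, so we may also fix a real $\delta$ small enough to give the same comparisons. The crossings then record exactly the $t\in[0,1]$ at which $\langle x(t),\gamma^\vee\rangle$ is an integer. No time equals $0$, $\frac12$ or $1$.

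Distinct crossings have distinct times. Indeed, if $t(\gamma,h)=t(\gamma',h')$, then $\gamma^\vee/m(\gamma)-\gamma'^\vee/m(\gamma')$ is a multiple of $\alpha_i^\vee$ that pairs to zero with $\alpha_i$. It is therefore zero, so $\gamma=\gamma'$ and $h=h'$.

Let $ys_i>y$. An *$i$-path from $y$* is a sequence $p=((\gamma_1,h_1),\dots,(\gamma_q,h_q))$ of crossings, possibly empty, for which the following procedure can be carried out. Start with $(y_0,r_0)=(y,1)$. At step $k$ put $t_k=t(\gamma_k,h_k)$ and $z=y_{k-1}s_{\gamma_k}$, and require
$$\ell(z)=\ell(y_{k-1})-1\qquad\text{and}\qquad t_k<r_{k-1}.$$

- If $zs_i>z$, set $(y_k,r_k)=(z,\ t_k)$.
- If $zs_i<z$, require also that $t_k<\frac12$, and set $(y_k,r_k)=(zs_i,\ 1-t_k)$. Such a step is a *bounce*.

In both cases $y_ks_i>y_k$. Let $\bar t_k$ and $\bar r_k$ be the values at $\delta=0$, and put $\bar t_{q+1}=0$. Define
$$\operatorname{end}(p)=y_q,\qquad\operatorname{sgn}(p)=\prod_{k=1}^q\operatorname{sign}m(\gamma_k),\qquad\operatorname{wt}(p)=\sum_{k=0}^q(\bar r_k-\bar t_{k+1})\,y_k\alpha_i.\tag{3.6}$$
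Thus $\operatorname{wt}(p)$ is the endpoint of a piecewise linear path whose directions are the positive roots $y_k\alpha_i$.

**Theorem 3.7.** *Let $ys_i>y$, and let $\phi\in F$ satisfy $s_i\phi=X^{2\alpha_i}\phi$. Then*
$$\varepsilon_yX^{\alpha_i}\phi=\sum_p\operatorname{sgn}(p)\,X^{\operatorname{wt}(p)}\,\varepsilon_{\operatorname{end}(p)}\phi,$$
*summed over the $i$-paths $p$ from $y$. Each $\operatorname{wt}(p)$ is a nonnegative integer combination of simple roots. If (0.3) holds, then $\operatorname{sgn}(p)=1$ for all $p$.*

*Proof.* Write $\alpha=\alpha_i$. Give step $k$ of a path the weight
$$\nu_k=\begin{cases}h_k\,y_{k-1}\gamma_k,&\text{if it is not a bounce},\\ h_k\,y_{k-1}\gamma_k+y_k\alpha,&\text{if it is a bounce}.\end{cases}$$
We have $s_\gamma\alpha=\alpha+m(\gamma)\gamma$ and $\bar t_k=h_k/m(\gamma_k)$. So $h_ky_{k-1}\gamma_k=\bar t_k(z\alpha-y_{k-1}\alpha)$, with $z$ as in step $k$. At a bounce, $z\alpha=-y_k\alpha$. In both cases it follows that $\nu_k=\bar r_k\,y_k\alpha-\bar t_k\,y_{k-1}\alpha$. Summing over $k$ gives
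$$\operatorname{wt}(p)=y\alpha+\nu_1+\dots+\nu_q.\tag{3.8}$$
So $\operatorname{wt}(p)$ lies in the root lattice. By (3.6) it is a nonnegative combination of positive roots, which proves the second assertion. The third follows from Lemma 1.2, since $\gamma_k\in\operatorname{Inv}(y_{k-1})$ and $y_{k-1}s_i>y_{k-1}$.

For the formula, allow paths to start with any $r_0=r\in(0,1]$ such that $x(r)$ is regular for $y$. We claim that
$$\varepsilon_y(x(r))\,\phi=\sum_p\operatorname{sgn}(p)\,X^{\nu_1+\dots+\nu_q}\,\varepsilon_{\operatorname{end}(p)}\phi,\tag{3.9}$$
summed over the paths starting at $(y,r)$. We use induction on $\ell(y)$.

Since $\alpha\notin\operatorname{Inv}(y)$, we have $\varepsilon_y(x(0))=\varepsilon_y$. As $t$ runs from $0$ to $r$, the point $x(t)$ crosses the walls of $y$ one at a time. It crosses the wall $(\gamma,h)$ in the increasing direction exactly when $m(\gamma)>0$. Lemma 3.4(b) and (c) therefore give
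$$\varepsilon_y(x(r))=\varepsilon_y+\sum_{(\gamma,h)}\operatorname{sign}m(\gamma)\;X^{h\,y\gamma}\,\varepsilon_{ys_\gamma}\bigl(x(t(\gamma,h))\bigr),\tag{3.10}$$
summed over the crossings with $t(\gamma,h)<r$ and $\ell(ys_\gamma)=\ell(y)-1$. The term $\varepsilon_y$ is the contribution of the empty path.

Consider another term, and put $z=ys_\gamma$ and $t=t(\gamma,h)$. By Lemma 3.4(b), $x(t)$ is regular for $z$. If $zs_i>z$, the inductive hypothesis for $(z,t)$ expands this term into the paths that begin with $(\gamma,h)$.

If $zs_i<z$, put $z'=zs_i$ and use a reduced word for $z$ that ends in $i$. Since $\langle x(t),\alpha^\vee\rangle=-2t$,
$$\varepsilon_z(x(t))\,\phi=\varepsilon_{z'}(s_ix(t))\;\varepsilon_i^{(\lfloor-2t\rfloor)}\phi.$$
The hypothesis on $\phi$ and (3.1) give
$$\varepsilon_i^{(-2)}\phi=0,\qquad\varepsilon_i^{(-1)}\phi=X^\alpha\phi.$$
So the term vanishes when $t>\frac12$. When $t<\frac12$, Lemma 3.4(a) and the identity $s_ix(t)-\alpha=x(1-t)$ give
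$$\varepsilon_z(x(t))\,\phi=X^{z'\alpha}\,\varepsilon_{z'}(x(1-t))\,\phi,$$
and $x(1-t)$ is regular for $z'$. The inductive hypothesis for $(z',1-t)$ expands this term into the paths that begin with the bounce $(\gamma,h)$. This proves (3.9).

Finally, Lemma 3.4(a) gives
$$\varepsilon_yX^\alpha=\varepsilon_y(x(0))X^\alpha=X^{y\alpha}\varepsilon_y(x(1)).$$
The theorem follows from (3.9) with $r=1$ and (3.8). ∎

## 4. The product formula

For each $w\ne1$ fix an index $i(w)$ with $ws_{i(w)}<w$. Any choice will do. Given a triple $(u,v,w)$ with $w\ne1$, put $i=i(w)$ and $y=ws_i$. There are three kinds of *moves* from this triple.

- **(L)** Choose $u'\in D_i(u)$ and pass to $(u',v,y)$. The weight is $1$.
- **(R)** Choose $v'\in D_i(v)$ and pass to $(u,v',y)$. The weight is $1$.
- **(B)** Choose $u'\in D_i(u)$, $v'\in D_i(v)$ and an $i$-path $p$ from $y$, and pass to $(u',v',\operatorname{end}(p))$. The weight is $e^{y\alpha_i}-1$ if $p$ is empty, and $e^{\operatorname{wt}(p)}$ otherwise.

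The kind of a move and its choices are part of its data. Every move shortens $w$. A *reduction* of $(u,v,w)$ is a sequence $\tau$ of moves that leads from $(u,v,w)$ to $(1,1,1)$. Its weight $\operatorname{wt}(\tau)$ is the product of the weights of its moves. Its sign $\operatorname{sgn}(\tau)$ is the product of the signs of its paths.

**Theorem 4.1.** *For every generalized Cartan matrix and all $u,v,w\in W$,*
$$c_{uv}^w=(-1)^{\ell(u)+\ell(v)-\ell(w)}\sum_\tau\operatorname{sgn}(\tau)\operatorname{wt}(\tau),$$
*summed over the reductions $\tau$ of $(u,v,w)$. If $W$ is right-angled, then every $\operatorname{sgn}(\tau)$ is $1$, and*
$$c_{uv}^w=(-1)^{\ell(u)+\ell(v)-\ell(w)}\sum_\tau\operatorname{wt}(\tau).$$

*Proof.* By (2.2) and (2.3), $C_{uv}^1$ is $1$ if $u=v=1$ and $0$ otherwise. Let $w\ne1$, and put $\phi=(\varepsilon_i\psi^u)(\varepsilon_i\psi^v)$. Since $\varepsilon_w=\varepsilon_y\varepsilon_i$, Lemma 2.4(a) gives
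$$\varepsilon_w(\psi^u\psi^v)=\varepsilon_y\bigl((\varepsilon_i\psi^u)\psi^v\bigr)+\varepsilon_y\bigl(\psi^u(\varepsilon_i\psi^v)\bigr)+\varepsilon_yX^{\alpha_i}\phi-\varepsilon_y\phi.$$
By Lemma 2.4(b), Theorem 3.7 applies to $\phi$. Its empty path contributes $X^{y\alpha_i}\varepsilon_y\phi$, which combines with the last term. Now expand $\varepsilon_i\psi^u$ and $\varepsilon_i\psi^v$ by Lemma 2.4(c), and evaluate at $1$. The result is
$$C_{uv}^w=\sum_{u'}C_{u'v}^y+\sum_{v'}C_{uv'}^y+\sum_{u',v'}\Bigl((e^{y\alpha_i}-1)\,C_{u'v'}^y+\sum_{p\ne\emptyset}\operatorname{sgn}(p)\,e^{\operatorname{wt}(p)}\,C_{u'v'}^{\operatorname{end}(p)}\Bigr),\tag{4.2}$$
where $u'$ runs over $D_i(u)$ and $v'$ over $D_i(v)$. The terms of (4.2) are the moves from $(u,v,w)$, so the first formula follows by induction on $\ell(w)$. The second follows from the last assertion of Theorem 3.7. ∎

**Corollary 4.3.** *If $W$ is right-angled, then (0.2) holds, whether or not $A$ is symmetrizable. In the non-equivariant ring $K(G/B)$, the integer $(-1)^{\ell(u)+\ell(v)-\ell(w)}c_{uv}^w$ is the number of reductions of $(u,v,w)$ that contain no empty path.*

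*Proof.* Each $y\alpha_i$ is a positive root. By Theorem 3.7, each $e^{\operatorname{wt}(p)}$ is a monomial in the $e^{\alpha_j}$. This gives (0.2). The ring $K(G/B)$ is obtained by setting every $e^\lambda$ equal to $1$. ∎

The ring $K_T(G/P)$ of a partial flag variety is spanned by the $[\mathcal O^w]$ with $w$ a minimal coset representative. So Theorem 4.1 gives its structure constants as well.

## 5. Converting to $H_T^*(G/B)$ and counting

Put $N=\ell(u)+\ell(v)-\ell(w)$, and expand each $e^\lambda$ as a power series in $\lambda$. As in [GR, Section 4], the part of $C_{uv}^w$ of degree $N$ is the structure constant $p_{uv}^w$ of $H_T^*(G/B)$. Here the Schubert class of $s_i$ is normalized to restrict to $\alpha_i$ at the point $s_i$.

A move with an empty path lowers $N$ by at most $1$, and no other move lowers $N$. A reduction ends with $N=0$, so it has at least $N$ empty paths. Equality holds exactly when two conditions are met:

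- every choice of $u'$ or $v'$ is the shorter one;
- every nonempty path is a single step that is not a bounce.

A root $\gamma$ has $|m(\gamma)|$ crossings. So, writing $s=s_i$, the recursion (4.2) becomes
$$p_{uv}^w=p_{us,v}^y+p_{u,vs}^y+(y\alpha_i)\,p_{us,vs}^y+\sum_\gamma m(\gamma)\,p_{us,vs}^{ys_\gamma}.\tag{5.1}$$
A term involving $us$ or $vs$ is omitted unless $us<u$ or $vs<v$, respectively. The sum runs over the $\gamma$ with $\ell(ys_\gamma)=\ell(y)-1$ and $ys_\gamma s>ys_\gamma$. This is a form of the recurrence in [Kn]. Under (0.3) all its terms are nonnegative, which extends the positivity theorem of [BR] to Cartan matrices with zero entries.

**Corollary 5.2.** *If $W$ is right-angled, the set of triples with $p_{uv}^w\ne0$ depends only on the Coxeter group $W$, and not on $A$.*

*Proof.* There is no cancellation in (5.1). The integer $m(\gamma)$ vanishes exactly when $s_\gamma\alpha_i=\alpha_i$. Since $\gamma\ne\alpha_i$, this happens exactly when $s_\gamma$ commutes with $s_i$. ∎

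Membership in the counting class #P is a precise sense in which numbers have a combinatorial interpretation [Pa].

**Corollary 5.3.** *Let $A$ satisfy (0.3) and be written in binary, and let $u,v,w$ be given by reduced words. Computing $|c_{uv}^w|$ in $K(G/B)$ is #P-complete.*

*Proof.* A reduction has at most $\ell(w)$ moves and at most $\ell(w)$ crossings in all. The roots that occur have coordinates of polynomial bit length. Lengths are compared by testing signs of roots, and times are compared lexicographically by their coefficients in $\delta$. So the reductions counted in Corollary 4.3 can be recognized in polynomial time, and the function lies in #P.

For hardness, let $M$ be a $q\times q$ matrix of zeros and ones. Take nodes $1,\dots,q,1',\dots,q'$, with $a_{jk'}=-M_{jk}$ and $a_{k'j}=-4M_{jk}$, and with all other off-diagonal entries zero. Then (0.3) holds. Let
$$u=v=s_{1'}\cdots s_{q'},\qquad w=s_1\cdots s_q\,u.$$
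Here $N=0$, so $c_{uv}^w=p_{uv}^w$. Apply (5.1) with $i=k'$, for $k=q,\dots,1$ in turn. The first two terms vanish, since $y$ no longer contains the letter $k'$. The third vanishes for degree reasons. In the sum, deleting a primed letter has coefficient $0$, and deleting the letter $j$ has coefficient $M_{jk}$. Hence $c_{uv}^w$ is the permanent of $M$, which is #P-hard to compute [V]. ∎

## 6. Rank two

**Type $A_1^{(1)}$.** Here $a_{12}=a_{21}=-2$. Take $u=v=s_1$. For the two elements $w$ below, a reduction consists of a single move (B) whose path ends at $1$.

For $w=s_2s_1$, the paths from $y=s_2$ are $((\alpha_2,1))$ and $((\alpha_2,2))$. Their weights are $\alpha_1+\alpha_2$ and $\alpha_1$.

For $w=s_1s_2s_1$, two paths from $y=s_1s_2$ end at $1$. The first is $((\alpha_1+2\alpha_2,2),(\alpha_2,1))$, of weight $\alpha_1+\alpha_2$. The second is the bounce $((\alpha_2,1))$, of weight $2\alpha_1+\alpha_2$. Thus
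$$[\mathcal O^{s_1}]^2=(1-e^{\alpha_1})[\mathcal O^{s_1}]+(e^{\alpha_1}+e^{\alpha_1+\alpha_2})[\mathcal O^{s_2s_1}]-(e^{\alpha_1+\alpha_2}+e^{2\alpha_1+\alpha_2})[\mathcal O^{s_1s_2s_1}]+\cdots.$$

**Type $A_2$.** Take $u=s_1$, $v=s_2s_1$ and $w=s_1s_2s_1$, with $i(w)=1$. There are three reductions. They begin with a move (R), a move (B) with the empty path, and a move (B) with the path $((\alpha_1+\alpha_2,0))$. The last has sign $-1$, and
$$C_{uv}^w=1+(e^{\alpha_2}-1)-e^{\alpha_2}=0.$$
This is correct, because $u$ and $v$ index classes pulled back from $\mathbb P^2$.

A negative path occurs whenever $a_{ij}a_{ji}\in\{1,2,3\}$. Let $w_{ij}$ be the longest element of $\langle s_i,s_j\rangle$. Then $((s_i\alpha_j,0))$ is an $i$-path from $w_{ij}s_i$, and $m(s_i\alpha_j)=a_{ji}<0$. So (0.3) is exactly the condition for all paths to be positive. Cancelling the negative paths in the other cases remains open.
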